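\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\HH{\mathbb H}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cC{\mathcal C}
\newcommand\cJ{\mathcal J}
\newcommand\cX{\mathcal X}
\newcommand\cS{\mathcal S}
\newcommand\en{\mathsf e}
\newcommand\bq{\mathbf q}
\newcommand\bt{\mathbf t}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\DT}{DT}
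\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SL}{SL}

\title{Non-convergent BPS structures on a compact Calabi-Yau threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We examine the convergence hypothesis under which a BPS structure defines a Riemann-Hilbert problem. We prove that it fails for the Donaldson-Thomas theory of a Schoen Calabi-Yau threefold, at every point of a connected component of the space of stability conditions. We also prove that the wall-crossing automorphisms diverge, as expected by Kontsevich and Soibelman.
\end{abstract}

\section*{Introduction}

This paper asks whether Bridgeland's Riemann-Hilbert problem \cite{BriRH} can be posed for the derived category of a compact Calabi-Yau threefold. The problem starts from a BPS structure $(\Gamma,Z,\Omega)$ which is \emph{convergent}, meaning that
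\[
\sum_{\gamma\in\Gamma}|\Omega(\gamma)|\,e^{-\lambda|Z(\gamma)|}<\infty\qquad\text{for some }\lambda>0 .
\]
This hypothesis turns the prescribed jumps, which are formal series, into holomorphic maps. Barbieri \cite{Bar} solved the problem for finite uncoupled structures by products of Gamma functions. Infinite uncoupled structures are treated in \cite{BriCon,BT}.

The geometric examples in these works count only sheaves of dimension at most one. They are regarded in \cite[Section 6]{BriRH} as approximations to the BPS structure of the whole derived category. For some local threefolds the whole structure is known to be analytic \cite{BDG}. For compact threefolds, black hole entropy suggests instead that $\log|\Omega(\gamma)|$ grows quadratically in $\gamma$. Pioline and Vandoren \cite{PV} observed that the instanton sum would then diverge, and Kontsevich and Soibelman \cite[Section 3.9]{KS2} expect neither an exponential bound nor analyticity. As far as we know, this has not been proved for any compact Calabi-Yau threefold.

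We prove it for the following simply connected threefolds. Let $A=E_1\times E_2\times E_3$ be a product of pairwise non-isogenous elliptic curves, and let $\epsilon\in E_3$ have order two. Let $G\simeq(\Z/2)^2$ be generated by
\[
g_1(z)=(z_1,-z_2,-z_3),\qquad g_2(z)=(-z_1,z_2,\epsilon-z_3).
\]
The crepant resolution $X$ of $A/G$ is a Schoen threefold. We denote by $\Stab^\circ(X)$ the connected component of its space of stability conditions which contains those induced from the standard ones on $A$. It has dimension $40$.

\begin{thm*}
Let $\sigma$ be any point of $\Stab^\circ(X)$.
\begin{enumerate}
\item The BPS structure of $\sigma$ is not convergent. Equivalently,
\[
\limsup_{\|\gamma\|\to\infty}\frac{\log|\Omega_\sigma(\gamma)|}{\|\gamma\|}=+\infty .
\]
\item There is a ray $\ell\subset\C^*$ such that, for every acute sector $\Delta$ containing $\ell$ in its interior, the automorphism $\cS_\sigma(\Delta)$ converges absolutely at no point of the twisted torus.
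\end{enumerate}
\end{thm*}

By the second statement, the jump across $\ell$ in the Riemann-Hilbert problem is only a formal series. The proof is by contradiction, and it does not give the predicted quadratic rate.

Donaldson-Thomas invariants are signed counts, so constructing many stable objects gives no lower bound. Curve counting invariants are more accessible, and their growth has been studied numerically \cite{AKP}. However, they belong to a large volume chamber which moves to infinity with the charge. They are separated from a fixed $\sigma$ by more and more walls, and their growth might be produced by those walls. Most of our work goes into controlling this wall-crossing.

The following paragraphs are a guide to the sections.
\smallskip\\
\textbf{BPS structures.} Section \ref{sec_bps} introduces stability conditions $\sigma_{t,\zeta}$ adapted to the abelian fibration $X\to\PP^1$. Here $t$ measures the base and $\zeta$ the fibre. In Section \ref{sec_bounds} we show that an exponential bound at one point spreads to the whole component, and that its rate stays bounded as $\Im t\to\infty$.
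\smallskip\\
\textbf{The adiabatic limit.} In Section \ref{sec_adiabatic} we let $\Im t\to\infty$ and form generating series for curve classes of degree $k$ over the base. Up to denominators of the form $1-q^ap^b$, they do not depend on $\zeta$. For large $\zeta$ they are stable pair series. For moderate $\zeta$, a convergent BPS structure would make them converge at a rate \emph{independent of $k$}.
\smallskip\\
\textbf{Modularity and divergence.} In logarithmic coordinates, the stable pair series would therefore be meromorphic on a large domain, with poles only along lines. Multiple covers of a section produce one such pole. In Section \ref{sec_div} we use the modularity theorem of Oberdieck and Pixton \cite{OP} to carry this pole to a conic, which is a contradiction for large $k$. The analytic continuation needed for this step is prepared in Section \ref{sec_analysis}.

\section{BPS structures and notation}\label{sec_bps}

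Let $X$ be a simply connected projective Calabi-Yau threefold. Let $\Gamma$ be its numerical Grothendieck group, with the non-degenerate Euler form $\bra-,-\ket$. Norms on lattices are chosen so that non-zero vectors have norm at least $1$. A stability condition $\sigma=(Z,\cP)$ \cite{Bri07} is required to have the support property on $\Gamma$, that is, $\|\alpha\|\le K|Z(\alpha)|$ for classes of semistable objects.

One says that $\sigma$ has a \emph{mass-Hom bound} if, for every object $W$, the dimension of $\Hom(W,E)$ is at most a constant times the mass of $E$. This depends only on the component of $\sigma$. It implies the support property on $\Gamma$ \cite[Theorem A]{Cheng}. It also implies that semistable objects of given class and phase form a stack of finite type with a proper good moduli space \cite{HLR}, \cite[Theorem 8.23]{LLL}. We only use such components. The construction of Joyce and Song \cite{JS}, with the Behrend function identities of \cite[Theorem 2.6]{Toda}, then gives invariants $\DT_\sigma(\alpha)\in\Q$; see also \cite{PiT}.

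\begin{definition}
The \emph{BPS structure} of $\sigma$ is $(\Gamma,Z,\Omega_\sigma)$, where $\DT_\sigma(\gamma)=\sum_{\gamma=h\alpha,\,h\ge1}\Omega_\sigma(\alpha)/h^2$. We call $\alpha$ \emph{active} if $\DT_\sigma(\alpha)\ne0$. Classes are \emph{aligned} if their central charges lie on one ray. We write $m(\alpha)=|Z(\alpha)|$.
\end{definition}

\subsubsection*{Twisted torus}
The twisted torus has characters $x_\alpha$ with $x_\alpha x_\beta=(-1)^{\bra\alpha,\beta\ket}x_{\alpha+\beta}$ and $\{x_\alpha,x_\beta\}=\bra\alpha,\beta\ket x_\alpha x_\beta$. To a ray $\ell$ one attaches the formal automorphism
\[
\cS_\sigma(\ell)=\exp\Big\{\sum_{Z(\alpha)\in\ell}\DT_\sigma(\alpha)x_\alpha,-\Big\}=1+\sum_{Z(\alpha)\in\ell}S_\sigma(\alpha),
\]
where the operator $S_\sigma(\alpha)$ has degree $\alpha$. For an acute sector $\Delta$, let $\cS_\sigma(\Delta)$ be the product over $\ell\subset\Delta$ in order of decreasing phase \cite{KS1}. We write any such automorphism $B$ as
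\[
B(x_\beta)=x_\beta\exp\big(f_B(\beta)\big),\qquad f_B=\sum_\alpha f_\alpha x_\alpha,\quad f_\alpha\in\Hom(\Gamma,\R).
\]
For $B=\cS_\sigma(\ell)$ the coefficients are denoted by $f_\sigma(\alpha)$. If $S_\sigma(\alpha)$ or $f_\sigma(\alpha)$ is non-zero, then $\alpha$ is a sum of aligned active classes, hence the class of a semistable object.

\subsubsection*{Wall-crossing}
Suppose that the slicings of $\sigma$ and $\sigma'=(Z',\cP')$ are at distance less than $\delta/\pi$, where $\delta\le1/2$. Let $\Delta$ be the closed sector of half-angle $\delta$ around a ray $\ell$ of phase $\phi$. The wall-crossing formula \cite{KS1,JS} reads
\begin{equation}\label{wc}
\cS_\sigma(\Delta)=B_+\,\cS_{\sigma'}(\ell)\,B_- ,
\end{equation}
where $B_\pm$ involve only classes with $\pm\Im(e^{-i\pi\phi}Z')>0$. It comes from splitting the objects of $\cP([\phi-\delta/\pi,\phi+\delta/\pi])$ into their parts of $\sigma'$-phase greater than, equal to and less than $\phi$.

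Solving for the middle factor gives Joyce's formula \cite{Joyce}. For $Z'(\gamma)\in\ell$,
\begin{equation}\label{joyce}
S_{\sigma'}(\gamma)=\sum\ \prod_{i=1}^{n-1}\Big([\phi(\alpha_i)>\phi(\alpha_{i+1})]-[A_i>0]\Big)\,S_\sigma(\alpha_1)\cdots S_\sigma(\alpha_n).
\end{equation}
The sum is over $\gamma=\alpha_1+\dots+\alpha_n$ with $Z(\alpha_j)\in\Delta$. The phases are those of $\sigma$, and $A_i=\Im\big(Z'(\alpha_1+\dots+\alpha_i)/Z'(\gamma)\big)$. A bracket is $1$ if its content is true and $0$ otherwise.

We also use the \emph{local form} of \eqref{wc}. Fix $\gamma$ and let $\sigma'$ be close enough to $\sigma$. Then $\DT_{\sigma'}(\gamma)-\DT_\sigma(\gamma)$ is a sum over decompositions of $\gamma$ into $n\ge2$ classes $\alpha_i$ which are active and aligned at $\sigma$. Each term is $\prod\DT_\sigma(\alpha_i)$ times a coefficient of size at most $C_n\max|\bra\alpha_i,\alpha_j\ket|^{n-1}$. Decompositions which remain aligned at $\sigma'$ change neither $\DT(\gamma)$ nor $S(\gamma)$.

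\subsubsection*{The Schoen threefold}
From now on $X$ is the threefold of the introduction, and $\cX=[A/G]$. The minimal resolution $R_j$ of $(E_j\times E_3)/G$ is a rational elliptic surface over $\PP^1=E_3/G$ with two singular fibres. The singular fibres of $R_1$ and $R_2$ lie over different points, and $X=R_1\times_{\PP^1}R_2$. We identify $D^b(X)$ with $D^b(\cX)$ by \cite{BKR}.

Let $H_j$ be the pull-back to $A$ of the class of a point of $E_j$. The general fibre $F\simeq E_1\times E_2$ of $X\to\PP^1$ pulls back to $4H_3$. Its numerical Grothendieck group is $\Lambda=\Z[H_1,H_2]/(H_1^2,H_2^2)$. Restriction to $F$ and push-forward from $F$ give maps $v:\Gamma\to\Lambda$ and $\iota:\Lambda\to\Gamma$. The functor $\theta=-\otimes\cO(F)$ acts by
\[
\theta^j\alpha=\alpha+j\,\iota(v(\alpha)).
\]

\subsubsection*{Stability conditions}
Let $\HH$ be the upper half-plane. The double tilt construction \cite{BMT,BMS} gives a continuous family $\sigma_\bt$, $\bt\in\HH^3$, of stability conditions on $A$ with the full support property \cite[Section 3]{OPT}. The central charge is
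\[
Z_\bt=-\int_A e^{-t_1H_1-t_2H_2-t_3H_3}\ch .
\]
They are $G$-invariant, points are stable of phase $1$, and tensoring by $\cO(H_j)$ translates $t_j$ by $1$. Put $y_j=\Im t_j$. For $I\subset\{1,2,3\}$, let $Z^I$ be obtained from $Z$ by conjugating the $t_j$ with $j\in I$, and let $\partial_I=\prod_{j\in I}\partial/\partial t_j$. The next lemma is a version of an inequality of Liu \cite{Liu}; see also \cite[Section 2]{CF}.

\begin{lem}\label{lem_sharp}
If $E$ is $\sigma_\bt$-semistable, then for every $I$
\[
|Z^I(E)|\le|Z(E)|,\qquad |\partial_IZ(E)|\prod_{j\in I}y_j\le|Z(E)| .
\]
\end{lem}
\begin{proof}
The function $Z$ is affine in each $t_j$ and has real coefficients. Hence $\partial_IZ\cdot\prod_{j\in I}2iy_j=\sum_{J\subset I}(-1)^{|J|}Z^J$, and complementary subsets give conjugate values $Z^I$. So it is enough to bound $a=Z^{\{j\}}/Z$ by $1$. Note that $a(E)$ is a convex combination of the values of $a$ on the stable factors of $E$.

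Suppose that $E$ is stable and $|a(E)|>1$. Vary only $t_j$. Then $Z(E)$ vanishes at a point of $\HH$ at hyperbolic distance $d$ from $t_j$, where $\tanh(d/2)=1/|a(E)|$. Move along the geodesic towards this point. The normalised mass $|Z(E)|/\sqrt{y_j}$ is proportional to $\sinh(d/2)$, so it decreases. The object $E$ must become strictly semistable before we arrive. Replace it by a stable factor with $|a|$ at least as large, and continue.

No replacement increases $d$, so the whole path stays in a compact ball. There the normalised masses of stable objects have a positive lower bound. Each replacement lowers the normalised mass by at least this amount, so the process cannot go on forever. This is a contradiction.
\end{proof}

In particular $|d\log Z(E)|\le\sum_j|dt_j|/y_j$ on semistable objects. As in \cite[Section 2]{CF}, it follows that along any path
\begin{equation}\label{lip}
\pi\phi^\pm(E)\text{ and }\log\operatorname{mass}(E)\text{ vary by at most }\int\sum_j\frac{|dt_j|}{y_j},
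\end{equation}
for every non-zero object $E$.

The conditions $\sigma_\bt$ have a mass-Hom bound. Indeed, \cite[Theorem 7.5]{LLL} gives such a bound for the large volume conditions induced by the projective embedding with hyperplane class $3(H_1+H_2+H_3)$. Their central charges are $Z_\bt+\sum_{I\ne\emptyset}c_I\partial_IZ_\bt$, with constant $c_I$ and $\bt=(iy,iy,iy)$, $y\gg0$. By Lemma \ref{lem_sharp} these are also the central charges of small deformations of $\sigma_\bt$. Finally, a numerical stability condition on $A$ is determined by its central charge and the phase of points \cite[Theorem 1.1]{LMPSZ}.

Declaring an equivariant object semistable when its underlying object is semistable gives stability conditions on $X$ \cite[Section 10]{BMS}. They inherit the mass-Hom bound, and $\Stab^\circ(X)$ is the component containing them.

We write $\sigma_{t,\zeta}$ for the condition with $\bt=(\zeta,\zeta,t)$, and $T=\Im t$. For $v=r+aH_1+bH_2+cH_1H_2$ put
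\[
u(v)=r\zeta^2-(a+b)\zeta+c,\qquad u(\alpha)=u(v(\alpha))=\partial Z(\alpha)/\partial t .
\]
If $u(\alpha)\ne0$, define $w(\alpha)$ and the \emph{energy} $\en(\alpha)$ by
\[
Z(\alpha)=u(\alpha)\,(t-w(\alpha)),\qquad \en(\alpha)=-|u(\alpha)|\,\Im w(\alpha).
\]
They do not depend on $t$, and $w(\theta\alpha)=w(\alpha)+4$. Let $\alpha$ be the class of a semistable object, and let $T\ge1$. Then
\begin{equation}\label{basic}
\en(\alpha)\ge0,\qquad T|u(\alpha)|\le m(\alpha),\qquad c_1T\|v(\alpha)\|\le m(\alpha),\qquad \|\alpha\|\le c_2|t|^2m(\alpha),
\end{equation}
with constants $c_1,c_2>0$ which are locally uniform in $\zeta$. The first three inequalities come from Lemma \ref{lem_sharp}. The last comes from \eqref{lip} and the support property at $t=i$.

\begin{lem}\label{lem_vanish}
If $u(\alpha)=0$, then $\alpha$ is not active at $\sigma_{t,\zeta}$. Hence every active class has $m(\alpha)\ge c_1T$.
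\end{lem}
\begin{proof}
The condition $u=0$ means that $Z^{\{3\}}/Z=1$, which is an extreme point of the unit disc. So it passes from a semistable object to its stable factors. Objects with $u=0$ have central charge independent of $t$. A stable object $E$ with $u=0$ therefore meets no wall as $t$ varies, and its phase is constant. Thus $E$ and $\theta E$ are stable of the same phase, and $\dim\Hom(E,\theta E)\le1$. Some non-zero section of $\cO(F)$ must then act by zero on $E$, so $E$ is supported on one fibre.

The number $\DT(\alpha)$ is the Euler characteristic of the good moduli space, weighted by a constructible function \cite[Section 6.2]{JS}. This function vanishes on objects supported on several fibres, since objects with disjoint supports commute in the Hall algebra. It remains to show that each point $b\in\PP^1$ contributes zero.

Choose $\tilde b\in E_3$ over $b$. Its stabiliser $G_b$ lies in $\bra g_j\ket$ for $j=1$ or $j=2$. Objects supported over $b$ are induced from $G_b$-equivariant objects on $A$ supported over $\tilde b$, and induction is \'etale on moduli stacks at these objects. Since $g_j$ acts trivially on $E_j$, the abelian surface $E_j\times\Pic^0(E_j)$ acts on this locus and preserves the weight. It has no fixed point, because no non-zero complex on an elliptic curve is invariant under all translations and all twists by $\Pic^0$. So the weighted Euler characteristic is zero.
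\end{proof}

\section{Exponential bounds}\label{sec_bounds}

\subsection{Propagation of bounds}

We estimate the automorphisms $\cS_\sigma(\ell)$ rather than their logarithms, so that $\sigma$ need not be generic. The estimates of this subsection are modelled on \cite{BriRH,KS2}.

Fix a character $\omega:\Gamma\to\R_{>0}$. For $f=\sum f_\alpha x_\alpha$ and $r\ge0$ put
\[
\|f\|_r=\sum_\alpha\|f_\alpha\|\,\omega(\alpha)\,e^{r\|\alpha\|}.
\]
These norms are submultiplicative. From $B(x_\alpha)=x_\alpha\exp(f_B(\alpha))$ we obtain
\begin{equation}\label{subst}
\|B(f)\|_r\le\|f\|_{r+\|f_B\|_r},\qquad f_{BB'}=f_B+B(f_{B'}).
\end{equation}
All series below are supported in a strictly convex cone. We filter them by a linear form which is positive on that cone, and call it the degree.

\begin{lem}\label{lem_banach}
Let $\rho>0$.
\begin{enumerate}
\item If $\sum_{\ell\subset\Delta}\|f_{\cS(\ell)}\|_{2\rho}\le\rho$, then $\|f_{\cS(\Delta)}\|_\rho\le\rho$.
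\item Let $B=B_+B_0B_-$, where the factors involve only classes on which a given linear form is respectively positive, zero and negative. If $\|f_B\|_\rho\le\rho$, then $\|f_{B_0}\|_0\le\rho$.
\item Let $a=\sum_{Z(\alpha)\in\ell}\DT(\alpha)\bra\alpha,-\ket x_\alpha$. If $\|a\|_\rho\le\rho$, then $\|f_{\cS(\ell)}\|_0\le\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
For \emph{1.}\ apply \eqref{subst} inductively to finite products, and pass to the limit in each degree.

For \emph{2.}\ put $P=B_+^{-1}$. Then $f_P+P(f_B)=f_{B_0}+B_0(f_{B_-})$. So $-f_P$ is the positive part of $P(f_B)$, and $f_{B_0}$ is its zero part. The terms of $P(f_B)$ of a given degree involve only terms of $f_P$ of smaller degree. By \eqref{subst} and induction on the degree, $\|f_P\|_0\le\|P(f_B)\|_0\le\|f_B\|_\rho\le\rho$.

For \emph{3.}\ let $B_s$ be the Hamiltonian flow at time $s$. Then $f_{B_s}=\int_0^sB_{s'}(a)\,ds'$, and the same induction applies for $0\le s\le1$.
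\end{proof}

\begin{definition}
We say that $\sigma$ is \emph{$\lambda$-bounded} if $\|f_\sigma(\alpha)\|\le e^{\lambda|Z(\alpha)|}$ for all $\alpha$. We say that it is \emph{bounded} if this holds for some $\lambda>0$.
\end{definition}

\begin{lem}\label{lem_step}
Let $\sigma,\sigma',\delta$ be as in \eqref{wc}. Suppose that $\sigma$ is $\lambda$-bounded, that it has the support property with constant $K$, and that $\varepsilon>0$ satisfies
\begin{equation}\label{small}
\sum_{f_\sigma(\alpha)\ne0}e^{-\varepsilon|Z(\alpha)|/2}\le\frac{\varepsilon}{4K}.
\end{equation}
Then $\|f_{\sigma'}(\gamma)\|\le\exp\big((\lambda+2\varepsilon)|Z(\gamma)|/\cos\delta\big)$ for all $\gamma$.
\end{lem}
\begin{proof}
Assume $f_{\sigma'}(\gamma)\neq 0$, and let $\ell=e^{i\vartheta}\R_{>0}$ contain $Z'(\gamma)$. Take
\[
\rho=\frac{\varepsilon}{4K},\qquad\omega(\alpha)=\exp\Big(-\frac{\lambda+\varepsilon}{\cos\delta}\Re\big(e^{-i\vartheta}Z(\alpha)\big)\Big).
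\]
On $\Delta$ we have $\omega\le e^{-(\lambda+\varepsilon)|Z|}$, so \eqref{small} implies the hypothesis of Lemma \ref{lem_banach}(1). By \eqref{wc} and Lemma \ref{lem_banach}(2), $\|f_{\sigma'}(\gamma)\|\,\omega(\gamma)\le\rho$. Finally $|Z(\gamma)|\ge\cos\delta/K$, so $\rho\le e^{\varepsilon|Z(\gamma)|}$.
\end{proof}

\begin{prop}\label{prop_bounded}
\begin{enumerate}
\item If the BPS structure of $\sigma$ is convergent, then $\sigma$ is bounded.
\item Suppose that every ray is interior to an acute sector $\Delta$ for which $\cS_\sigma(\Delta)$ converges absolutely at some point of the torus. Then $\sigma$ is bounded.
\item If one point of $\Stab^\circ(X)$ is bounded, then all are, with $\lambda$ uniform on compact sets.
\end{enumerate}
\end{prop}
\begin{proof}
In \emph{1.}\ the invariants $\DT_\sigma(\alpha)$ have an exponential bound. Apply Lemma \ref{lem_banach}(3) to the ray of argument $\vartheta$, with $\rho=1$ and $\omega=\exp(-\lambda\Re(e^{-i\vartheta}Z))$. By the support property, one large $\lambda$ works for all rays.

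In \emph{2.}\ the coefficients of $\cS_\sigma(\Delta)(x_\beta)/x_\beta$ have an exponential bound. Use the same $\omega$, with $\vartheta$ the direction bisecting $\Delta$. For large $\lambda$ we can take logarithms, and $\|f_{\cS(\Delta)}\|_1\le1$. Lemma \ref{lem_banach}(2) then bounds $f_\sigma$ on all rays of $\Delta$. Finitely many such sectors cover $\C^*$.

For \emph{3.}\ note that \eqref{small} holds for large $\varepsilon$. So if $\sigma$ is bounded, then all points at distance less than $1/2\pi$ from it in Bridgeland's metric are $\lambda'$-bounded for a common $\lambda'$. The bounded locus is therefore open and closed.
\end{proof}

\subsection{Large volume of the base}

\begin{prop}\label{prop_uniform}
Suppose that the points of $\Stab^\circ(X)$ are bounded. Then there is $\lambda\ge1$ with the following property. For every $n$ there is $C$ such that
\[
|\DT_{t,\zeta}(\alpha)|\le CT^Ce^{\lambda m(\alpha)}\qquad\text{whenever }T\ge1,\quad 1\le\Im\zeta\le2,\quad m(\alpha)\le nT .
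\]
\end{prop}
\begin{proof}
After tensoring by equivariant line bundles, we may assume that $x=\Re t\in[0,4]$ and $\Re\zeta\in[0,1]$. We first show that all these $\sigma_{t,\zeta}$ are $\lambda$-bounded for one $\lambda$.

Suppose that $\sigma=\sigma_{x+ij^2,\zeta}$ is $\lambda_j$-bounded. Let $\sigma'=\sigma_{x+iT,\zeta}$ with $j^2\le T\le(j+1)^2$. By \eqref{lip} we can take $\delta=2/j$, and by \eqref{basic} we can take $K$ to be a constant times $j^4$. Put $\varepsilon=j^{-3/2}$. By Lemma \ref{lem_vanish}, the left side of \eqref{small} is at most
\[
e^{-c_1\sqrt j/4}\sum_{\alpha\in\Gamma}e^{-\varepsilon\|\alpha\|/4K}.
\]
The last sum grows polynomially in $j$, so \eqref{small} holds for $j\ge j_0$. If $f_{\sigma'}(\gamma)\ne0$, then $|Z(\gamma)|\le|Z'(\gamma)|$, because $Z(\gamma)$ is an affine function of $t$ with no zero in $\HH$. So Lemma \ref{lem_step} shows that $\sigma'$ is $\lambda_{j+1}$-bounded, where
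\[
\lambda_{j+1}=\frac{\lambda_j+2j^{-3/2}}{\cos(2/j)} .
\]
This sequence is bounded. The range $T\le j_0^2$, which starts the induction, is covered by Proposition \ref{prop_bounded}(3).

Now let $m(\alpha)\le nT$. A decomposition of $\alpha$ into aligned active classes has at most $n/c_1$ terms, each of norm $O(T^3)$. Expand the part of degree $\alpha$ of $\log\cS(\ell)$ in terms of the coefficients $f_\sigma$. It has polynomially many terms, and each is at most a polynomial in $T$ times $e^{\lambda m(\alpha)}$. As the Euler form is non-degenerate, this bounds $\DT(\alpha)$.
\end{proof}

\section{Complex analysis}\label{sec_analysis}

This section is independent of the others. We use the following theorem of E.~E.~Levi \cite[Chapter 1]{Siu}. Let $f(\tau,s)$ be meromorphic near $\HH\times\{0\}$. Let $r(\tau)$ be the supremum of the radii $r$ such that $f$ extends meromorphically to $V\times\{|s|<r\}$ for some neighbourhood $V$ of $\tau$. Then $-\log r(\tau)$ is subharmonic or identically $-\infty$.

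\begin{thm}\label{thm_analysis}
For every $Y\ge1$ there are $R,c_0>0$ with the following property. Let $0<c<c_0$, and let $\Phi$ be a vector-valued meromorphic function on
\[
U=\{(\tau_+,\tau_-):\ \Im\tau_->Y,\ |\tau_+-\tau_-|<Rc\}.
\]
Assume that:
\begin{enumerate}
\item the poles of $\Phi$ lie on a locally finite union of affine lines;
\item the coefficients of the Laurent expansion of $\Phi$ along the diagonal extend holomorphically to $\HH$;
\item as a formal series along the diagonal, $\Phi(g\tau_+,g\tau_-)=\varrho(g)\Phi(\tau_+,\tau_-)$ for a unitary representation $\varrho$ of $\SL_2(\Z)$.
\end{enumerate}
Then $\Phi$ has no pole along the line $L=\{\tau_+-\tau_-=c\}$.
\end{thm}
\begin{proof}
Let $\eta$ be the Dedekind function, and put $s=\int_{\tau_-}^{\tau_+}\eta(\tau)^4d\tau$. The diagonal action of $\SL_2(\Z)$ multiplies $s$ by roots of unity. Over the strip $(Y+3)^{-1}\le\Im\tau_-\le Y+3$, the pair $(\tau_-,s)$ is a coordinate system on a uniform neighbourhood of the diagonal. There $C^{-1}\le|s|/|\tau_+-\tau_-|\le C$ for some $C=C(Y)$. Put $R=3C^2$, and take $c_0$ so small that these coordinates cover $|s|<3Cc_0$.

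Choose $Y_1\in(Y+1,Y+2)$ such that no polar line other than the diagonal meets the diagonal at height $Y_1$. Let $\Sigma\subset\HH$ be the complement of the $\SL_2(\Z)$-translates of $\{\Im\tau>Y_1\}$. It is compact modulo $\SL_2(\Z)$, and it contains the segment from $i/Y_1$ to $iY_1$. An invariant subharmonic function attains its maximum over $\Sigma$ on the line $\Im\tau=Y_1$.

Write $\Phi=\sum_ja_j(\tau_-)s^j$. The functions $\|a_j\|$ are invariant and subharmonic. On the line $\Im\tau_-=Y_1$ they grow at most geometrically in $j$, so the same holds on $\Sigma$. Using higher lines as well, we see that the series converges near all of $\HH\times\{0\}$.

Let $r(\tau_-)$ be the smallest radius of meromorphy of the components of $\Phi$. It is invariant, and it is at least $2Cc$ on $\Im\tau_-=Y_1$. By Levi's theorem it is at least $2Cc$ on $\Sigma$. So $\Phi$ extends meromorphically and equivariantly to a neighbourhood of $\Sigma\times\{|s|<2Cc\}$.

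The part of $L$ over the segment from $iY_1$ to $i/Y_1$ lies in this domain. If $\Phi$ has a pole along $L$ near $\tau_-=iY_1$, then it has one near $\tau_-=i/Y_1$, because the polar set is analytic. Apply $\tau\mapsto-1/\tau$. We find in $U$, near $\tau_-=iY_1$, a pole along the irreducible conic $\tau_+-\tau_-=c\,\tau_+\tau_-$. This contradicts the first assumption.
\end{proof}

\section{The adiabatic limit}\label{sec_adiabatic}

\subsection{Limit invariants and their growth}

Fix $\zeta\in\HH$ and $v\in\Lambda$ with $u(v)\ne0$. For a class $\alpha$ with $v(\alpha)=v$, consider the truncated cone
\[
\cC(\alpha)=\big\{t:\ |\arg(t-w(\alpha))-\pi/2|\le\delta_0,\ \ T\ge M(1+|\en(\alpha)|)\big\}.
\]

\begin{lem}\label{lem_adiabatic}
There are $\delta_0,M,C>0$, depending only on $v$ and $\zeta$, with the following property. Let $t\in\cC(\alpha)$. Let $\alpha=\sum\alpha_i$, where the $\alpha_i$ are active at $\sigma_{t,\zeta}$ and $|\arg(Z(\alpha_i)/Z(\alpha))|\le\delta_0$. Then $\sum\|v(\alpha_i)\|\le C$, and the ratios $u(\alpha_i)/u(\alpha)$ are real and positive. In particular $\en(\alpha)=\sum\en(\alpha_i)$.
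\end{lem}
\begin{proof}
Take $\delta_0\le1\le M$. We have
\[
\sum m(\alpha_i)\le\frac{m(\alpha)}{\cos\delta_0}\le T\,\frac{|u(v)|+1/M}{\cos^2\delta_0}.
\]
By \eqref{basic} this bounds $\sum\|v(\alpha_i)\|$, independently of $\delta_0$ and $M$. It also gives $\sum|u(\alpha_i)|\le(|u(v)|+1/M)/\cos^2\delta_0$. By Lemma \ref{lem_vanish} no $u(\alpha_i)$ is zero, so only finitely many decompositions of $v$ can occur. For small $\delta_0$ and large $M$, the last inequality therefore forces $\sum|u(\alpha_i)|=|u(v)|$.
\end{proof}

Suppose that the $\alpha_i$ are aligned at $t$. By the lemma, the points $w(\alpha_i)$ lie on the line through $t$ and $w(\alpha)$, so the $\alpha_i$ stay aligned along this line. Hence $\DT(\alpha)$ and $S(\alpha)$ are constant on each ray of $\cC(\alpha)$. On the compact base of $\cC(\alpha)$ only finitely many decompositions occur, and each is aligned on one ray or on all of them. This justifies the next definition.

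\begin{definition}
We denote by $J_\zeta(\alpha)$ and $S_\zeta(\alpha)$ the values of $\DT_{t,\zeta}(\alpha)$ and $S_{t,\zeta}(\alpha)$ on the rays of $\cC(\alpha)$ just to the right of the vertical. Equivalently, they are the values at $t=\sqrt T+iT$ for $T\gg0$.
\end{definition}

We have $J_\zeta(\theta\alpha)=J_\zeta(\alpha)$ and $S_\zeta(\theta\alpha)=\theta S_\zeta(\alpha)\theta^{-1}$. If $\DT(\alpha)$ or $S(\alpha)$ is non-zero somewhere in $\cC(\alpha)$, then it is non-zero on the base. So \eqref{basic} gives, in this case,
\begin{equation}\label{finite}
\en(\alpha)\ge0,\qquad\min_{j\in\Z}\|\theta^j\alpha\|\le C(1+\en(\alpha))^3 .
\end{equation}

In the next estimate it is essential that the exponential rate does not depend on $v$. The proof follows the attractor flow trees of Denef \cite{Denef}.

\begin{prop}\label{prop_growth}
Suppose that the points of $\Stab^\circ(X)$ are bounded, and let $\lambda$ be as in Proposition \ref{prop_uniform}. If $1\le\Im\zeta\le2$, there is $C=C(v,\zeta)$ such that
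\[
|J_\zeta(\alpha)|\le C(1+\en(\alpha))^Ce^{2\lambda\en(\alpha)}\qquad\text{whenever }v(\alpha)=v,\quad\en(\alpha)\ge0 .
\]
\end{prop}
\begin{proof}
Let $T\ge T_1\ge1$. For a class $\gamma$ which is active at $t$, put
\[
b(\gamma,t)=m(\gamma)-(T-T_1)\frac{\partial m(\gamma)}{\partial T}=m(\gamma)-(T-T_1)\,|u(\gamma)|\sin\psi ,
\]
where $\psi=\arg(t-w(\gamma))$. This quantity has three properties.
\begin{itemize}
\item It is additive on aligned classes.
\item It satisfies $b\ge(T_1/T)\,m\ge c_1T_1$, by \eqref{basic} and Lemma \ref{lem_vanish}.
\item It does not increase when $t$ moves straight towards $w(\gamma)$. Indeed its derivative in arc length is $-|u(\gamma)|\cos^2\psi$.
\end{itemize}

Fix $M_1\ge1$. We claim that for every integer $n$ there is $C=C(n,M_1,\zeta)$ such that, for all $\gamma$ active at $t$,
\begin{equation}\label{tree}
|\DT_{t,\zeta}(\gamma)|\le CT_1^Ce^{\lambda b(\gamma,t)}\qquad\text{if }T_1\le T\le M_1T_1\text{ and }b(\gamma,t)\le nc_1T_1 .
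\end{equation}
We use induction on $n$. The case $n=0$ is empty. After applying a power of $\theta$ we may assume $|\Re t|\le4$. We have $m(\gamma)=O(T_1)$, so $v(\gamma)$ lies in a finite set and $|u(\gamma)|$ is bounded below. Move $t$ towards $w(\gamma)$ until $T=T_1$. This is possible since $\Im w(\gamma)\le0$, and the segment has length $O(T_1)$. At its end $b=m$, so Proposition \ref{prop_uniform} gives the required bound there.

Along the segment, $\DT(\gamma)$ jumps according to the local form of \eqref{wc}. The decompositions which occur have at most $n$ terms, of norm $O(T_1^3)$, so there are polynomially many of them. Each is aligned either at one point of the segment, or at all points, in which case it contributes nothing. Every term $\gamma_i$ has $b\le(n-1)c_1T_1$, and the values of $b$ add up to at most the initial value $b(\gamma,t)$. Applying the induction hypothesis to the $\gamma_i$ proves \eqref{tree}.

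Now take $T_1=1+\en(\alpha)/|u(v)|$. For a suitable $M_1=M_1(v,\zeta)$, the point $t$ at height $M_1T_1$ above $w(\alpha)$ lies in the interior of $\cC(\alpha)$. There $b(\alpha,t)=2\en(\alpha)+|u(v)|$, which is at most $2|u(v)|T_1$. Apply \eqref{tree} slightly to the right of this point.
\end{proof}

\subsection{Dependence on the fibre parameter}

Let $\beta\in H_2(X,\Z)$ have degree $k\ge1$ over $\PP^1$. Let $\gamma(\beta,n)\in\Gamma$ be the class of an ideal sheaf of a curve of class $\beta$ and Euler characteristic $n$. Its restriction to the fibre is $v_k=1-kH_1H_2$, and $u(v_k)=\zeta^2-k$. Let $f_1,f_2$ be the classes of $E_1,E_2\subset F$. Define
\[
\cJ_{\beta,\zeta}(q,p)=\sum_{d_1,d_2,n\in\Z}J_\zeta\big(\gamma(\beta+d_1f_1+d_2f_2,n)\big)\,q^{d_1+d_2}p^n .
\]
The classes in this sum represent the $\theta$-orbits in $\gamma(\beta,0)+\iota(\Lambda)$. Adding $\iota(v)$ to a class multiplies its monomial by
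\[
\bq^v=q^{-a-b}p^{-c-kr},\qquad v=r+aH_1+bH_2+cH_1H_2 .
\]
The energy of a class depends only on its monomial $q^dp^n$:
\begin{equation}\label{energy}
\en=\en(\gamma(\beta,0))+\frac{4\Im\zeta}{|\zeta^2-k|}\Big((k+|\zeta|^2)\,d-2n\Re\zeta\Big).
\end{equation}
By \eqref{finite}, each coefficient of $\cJ_{\beta,\zeta}$ is a finite sum.

We call $\zeta$ \emph{regular} if no $v\in\Lambda$ has $u(v)/u(v_k)\in(0,1)$. If this ratio is a constant function of $\zeta$, then it is an integer; this happens exactly when $\bq^v=1$. So the regular points contain the complement of countably many real curves, and they are dense. A \emph{denominator} will mean a finite product of binomials $1-q^ap^b$ with $(a,b)\ne(0,0)$.

The next result treats wall-crossing as a re-expansion of rational functions, an idea used in \cite{BCR}.

\begin{prop}\label{prop_reexp}
For any two regular points $\zeta,\zeta'$ there is a denominator $D$ such that $D\,\cJ_{\beta,\zeta}=D\,\cJ_{\beta,\zeta'}$ for all $\beta$ of degree $k$.
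\end{prop}
\begin{proof}
By compactness of a path, it is enough to find one $D$ for all regular $\zeta$ near an arbitrary point $\zeta_0$. Unprimed quantities refer to $\zeta_0$ and primed ones to $\zeta$. Let $V$ be the finite set of $v\in\Lambda$ with $\|v\|\le C$ and $0<u(v)/u(v_k)\le1$, where $C$ comes from Lemma \ref{lem_adiabatic} for $v_k$. Write
\[
u'(v)/u'(v_k)=r(v)+i\kappa(v).
\]
For $\zeta$ near $\zeta_0$ we have $r>0$ on $V$. By \eqref{lip}, formula \eqref{joyce} applies to $\sigma_{t,\zeta_0}$ and $\sigma_{t,\zeta}$ for all $t$. We may take $\delta$ less than a quarter of the angle $\delta_0$ of each $v\in V$.

\emph{Step 1: the limit of \eqref{joyce}.} Fix $\gamma$ with $v(\gamma)=v_k$, and let $t=\sqrt T+iT$ with $T\to\infty$. We show that the decompositions giving non-zero terms stay in a finite set.

By Lemma \ref{lem_adiabatic}, the vectors $v_j=v(\alpha_j)$ and their partial sums lie in $V$, and $0\le\en(\alpha_j)\le\en(\gamma)$. Moreover $t\in\cC(\alpha_j)$ for large $T$. By \eqref{finite}, $\alpha_j=\theta^{h_j}\alpha_j^0$, with $\alpha_j^0$ in a finite set and $h_j=O(T)$. Since the $\alpha_j$ add up to $\gamma$, the vector $\sum h_jv_j$ is bounded. We compute
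\[
a_j:=\Im\frac{Z'(\alpha_j)}{Z'(\gamma)}=\kappa(v_j)+\frac{4h_j}{T}\big(r(v_j)+o(1)\big)+O(1/T).
\]
The numbers $A_i=a_1+\dots+a_i$ are bounded, and $A_n=0$.

If $h_i-h_{i+1}$ exceeds a fixed constant, then $\phi(\alpha_i)>\phi(\alpha_{i+1})$, so a non-zero term has $A_i\le0$. If $h_{i+1}-h_i$ exceeds this constant, then a non-zero term has $A_i>0$. Thus every product $(h_i-h_{i+1})A_i$ is bounded above. On the other hand,
\[
\sum_{i<n}(h_i-h_{i+1})A_i=\sum_jh_ja_j=O(1)+\frac4T\sum_jh_j^2\big(r(v_j)+o(1)\big).
\]
It follows that $h_j=O(\sqrt T)$, and that every product is also bounded below. Hence $A_i$ tends to $K_i=\kappa(v_1+\dots+v_i)$. This is non-zero for $i<n$, because $\zeta$ is regular. So the differences $h_i-h_{i+1}$ are bounded. As $\sum h_jr(v_j)$ is bounded, all the $h_j$ are bounded.

We can therefore pass to the limit in \eqref{joyce}. At a regular point $\gamma$ has no decomposition into aligned active classes for large $T$, and we get
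\begin{equation}\label{limit}
J_\zeta(\gamma)\{x_\gamma,-\}=\sum\ \prod_{i=1}^{n-1}\big([\alpha_i\succ\alpha_{i+1}]-[K_i>0]\big)\,S_{\zeta_0}(\alpha_1)\cdots S_{\zeta_0}(\alpha_n).
\end{equation}
The sum is over decompositions of $\gamma$ for which the $v_j$ and their partial sums lie in $V$. The relation $\succ$ is the lexicographic order on $(\Re w,-\Im w)$. The right side depends on $\zeta$ only through the signs of the $K_i$.

\emph{Step 2: summation.} Apply \eqref{limit} to the character of the class of a point. This class is fixed by $\theta$, and its pairing with $\gamma$ is $1$. Now sum over $\gamma$, and group the decompositions according to the $\theta$-orbits of $\alpha_1,\dots,\alpha_n$. The energy is constant on each group. By \eqref{finite}, only finitely many groups contribute to a given monomial.

Put $l_i=h_i-h_{i+1}$ and $\xi_i=\bq^{v_1+\dots+v_i}$. Up to a monomial, one group contributes
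\begin{equation}\label{group}
\sum_{l\in\Z^{n-1}}P(l)\prod_{i=1}^{n-1}\big([l_i\ge b_i]-[K_i>0]\big)(\pm\xi_i)^{l_i}.
\end{equation}
Here the integers $b_i$, the signs and the polynomial $P$ do not depend on $\zeta$. Indeed each $S_{\zeta_0}(\alpha_j)$ is a combination of products of boundedly many operators $\{x_{\alpha},-\}$, and $\bra\theta^h\alpha,\theta^{h'}\alpha'\ket$ is an affine function of $h-h'$. This also shows that $\deg P<N$ for some $N=N(k,\zeta_0)$.

First regard the $\xi_i$ as independent variables. The polynomial $(1-\xi^2)^N$ annihilates $\sum_{l\in\Z}l^a(\pm\xi)^l$ for $a<N$. So the product of \eqref{group} with $\prod_i(1-\xi_i^2)^N$ is a Laurent polynomial which does not depend on the signs of the $K_i$.

The substitution $\xi_i=\bq^{v_1+\dots+v_i}$ in \eqref{group} is legitimate. The number $\kappa(v)$ depends only on $\bq^v$, so the resulting monomial determines $\sum l_iK_i$. Each $l_iK_i$ is bounded above on the support of \eqref{group}. Thus only finitely many $l$ give the same monomial. We can take $D=\prod(1-\bq^{2v})^N$, the product being over the $v\in V$ with $u(v)/u(v_k)<1$.
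\end{proof}

\section{Divergence for the Schoen threefold}\label{sec_div}

\subsection{Input from the work \cite{OP}}

Let $\PT_{\beta,n}$ be the stable pair invariants of $X$. The threefold $X$ deforms to a complete intersection in $\PP^1\times\PP^2\times\PP^2$. By \cite{PP}, the series $\sum_n\PT_{\beta,n}p^n$ is therefore a rational function. Under $p=-e^{2\pi iz}$, its expansion at $z=0$ is the disconnected Gromov-Witten series $\mathsf Z_\beta(z)$.

A class $\beta$ of degree $k$ is determined by its images $\beta_j\in H_2(R_j,\Z)$. Write $\beta_j=kW_j+n_jf_j+\lambda_j$, where $W_j$ is the zero section plus half a fibre and $\lambda_j$ lies in the $E_8$ lattice. Put $q_j=e^{2\pi i\tau_j}$ and
\[
\mathsf Z_k=\sum_{\deg\beta=k}\mathsf Z_\beta(z)\prod_{j=1,2}q_j^{\,n_j-1/2}e^{2\pi i\lambda_j\cdot\mathbf z_j}.
\]
We use the following results of Oberdieck and Pixton \cite[Section 0.2, Theorem 1 and Corollary 1]{OP}.
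\begin{itemize}
\item $\mathsf Z_0=\eta(\tau_1)^{-12}\eta(\tau_2)^{-12}$.
\item Each coefficient of $\mathsf Z_k$ in $z$ is $(\eta(\tau_1)\eta(\tau_2))^{-12(k+1)}$ times a finite sum of products $\varphi_1(\tau_1,\mathbf z_1)\varphi_2(\tau_2,\mathbf z_2)$. Here $\varphi_j$ is a polynomial in the second Eisenstein series whose coefficients are weak $E_8$-Jacobi forms of index $k$.
\item For fixed $\beta_1$, the sum over $\beta_2$ satisfies, as a series in $z$, the modular transformation law of a Jacobi form in $(\tau_2,z,\mathbf z_2)$ with a sign character. It has weight $-6$, index $k$ in $\mathbf z_2$, and index $(\beta_1^2-k)/2$ in $z$. The same holds with the two factors exchanged.
\end{itemize}

Let $k\ge1$ and $\nu_j=(\beta_j^2-k)/2k$. Expand $\mathsf Z_k$ in the theta functions of index $k$ in $\mathbf z_1$ and $\mathbf z_2$. The coefficients form a vector $h$ indexed by $(E_8/kE_8)^2$, with entries
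\begin{equation}\label{theta}
h_\beta(\tau_1,\tau_2,z)=\sum_{d_1,d_2}\mathsf Z_{\beta+d_1f_1+d_2f_2}(z)\,q_1^{\nu_1+d_1}q_2^{\nu_2+d_2}.
\end{equation}
It is a Laurent series in $z$ with coefficients holomorphic on $\HH^2$. The exponents of the $q_j$ are bounded below. Hence, for fixed $k$,
\begin{equation}\label{squares}
\beta_1^2\text{ and }\beta_2^2\text{ are bounded below when }\mathsf Z_\beta\ne0 .
\end{equation}

\begin{lem}\label{lem_modular}
Put $\tau_\pm=\tau\pm\sqrt k\,z$. The formal series
\[
\Phi(\tau_+,\tau_-)=(\tau_+-\tau_-)^{-10}\,h(\tau,\tau,z)
\]
satisfies assumptions 2 and 3 of Theorem \ref{thm_analysis}.
\end{lem}
\begin{proof}
The theta functions have weight $4$ and transform by a unitary representation. The index in $z$ of the coefficient of $q_1^{\nu}$ in \eqref{theta} is $k\nu$. So for $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$,
\[
h\Big(\tau_1-\frac{ckz^2}{c\tau_2+d},\ g\tau_2,\ \frac{z}{c\tau_2+d}\Big)=(c\tau_2+d)^{-10}\varrho_2(g)\,h(\tau_1,\tau_2,z),
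\]
with $\varrho_2$ unitary, and similarly in $\tau_1$. These are the transformation laws of a Siegel form of weight $-10$ in the matrix
\[
\Pi=\begin{pmatrix}\tau_1&\sqrt k\,z\\ \sqrt k\,z&\tau_2\end{pmatrix}
\]
under the subgroup $\SL_2(\Z)\times\SL_2(\Z)$. The element $(g,g)$ acts by $\Pi\mapsto(a\Pi+b)(c\Pi+d)^{-1}$. It preserves the locus $\tau_1=\tau_2$, where the eigenvalues of $\Pi$ are $\tau_\pm$, and it sends these to $g\tau_\pm$. Its automorphy factor is $\big((c\tau_++d)(c\tau_-+d)\big)^{-10}$. This cancels the factor acquired by $(\tau_+-\tau_-)^{-10}$.
\end{proof}

\subsection{The curve counting chamber}

\begin{prop}\label{prop_pt}
For each $k\ge1$ there is $Y_0$ with the following property. If $|\zeta|>Y_0$ and $|\arg\zeta-2\pi/3|<\pi/12$, then $J_\zeta(\gamma(\beta,n))=\PT_{\beta,n}$ for all $\beta$ of degree $k$ and all $n$.
\end{prop}
\begin{proof}
Put $\gamma=\gamma(\beta,n)$, and let $N$ be a large integer depending on $\gamma$. Consider the connected region of pairs $(t,\zeta)$ with $\zeta$ as in the statement and $T\ge\max(|\Re t|,N|\zeta|)$.

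\emph{Step 1: $\DT(\gamma)$ is constant on this region.} Let $\gamma=\sum\alpha_i$ with $\alpha_i$ active and aligned. We show that there is only one summand. Put $\mu_i=m(\alpha_i)/m(\gamma)$ and $a_j=Z^{\{j\}}/Z$. Then $a_j(\gamma)=\sum_i\mu_ia_j(\alpha_i)$, and Lemma \ref{lem_sharp} gives
\begin{equation}\label{variance}
\sum_i\mu_i\,|a_j(\alpha_i)-a_j(\gamma)|^2\le1-|a_j(\gamma)|^2,\qquad j=1,2,3 .
\end{equation}
We have $Z_\bt(\gamma)=t_3(t_1t_2-k)+Z_1$, where $Z_1$ is an affine function of $(t_1,t_2)$. So for large $N$ and $Y_0$, the mass $m(\gamma)$ is comparable to $T|\zeta|^2$ and the right side of \eqref{variance} is $O(k/|\zeta|^2)$, with absolute constants.

The rank $r_i$ of $\alpha_i$ is $\partial_1\partial_2\partial_3Z(\alpha_i)$. Expressing this derivative through the $Z^I$ gives $|r_i-\mu_i|\le C\mu_i\sum_j|a_j(\alpha_i)-a_j(\gamma)|$. Hence
\[
\sum_i(r_i-\mu_i)^2/\mu_i=O(k/|\zeta|^2).
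\]
If $Y_0$ is large in terms of $k$, one summand has rank $1$. Every other summand $\alpha_i$ has rank $0$ and mass $O(kT)$. Lemma \ref{lem_sharp} for $I=\{1,3\}$ and $I=\{2,3\}$ shows that the coefficients of $H_1$ and $H_2$ in $v(\alpha_i)$ are $O(k/|\zeta|)$, so they vanish. Thus $u(\alpha_i)$ is an integer, and it is non-zero by Lemma \ref{lem_vanish}.

Now $1-a_3=2iTu/Z$. The argument of $u(\gamma)=\zeta^2-k$ stays away from $\pi\Z$, and $|1-a_3(\gamma)|\ge1$. So $|a_3(\alpha_i)-a_3(\gamma)|$ is bounded below. By \eqref{variance} for $j=3$,
\[
m(\alpha_i)\le C\,m(\gamma)\big(1-|a_3(\gamma)|^2\big)=4C\,\frac{T|u(\gamma)|\,\en(\gamma)}{m(\gamma)}\le C_\gamma|\zeta| .
\]
For large $N$ this contradicts $m(\alpha_i)\ge T|u(\alpha_i)|\ge N|\zeta|$.

\emph{Step 2: the constant counts ideal sheaves on $\cX$.} Take $t=N\zeta$. The underlying condition on $A$ is the double tilt for the complexified class $\zeta(H_1+H_2+NH_3)$. Choose $\zeta$ on the hyperbola $\Im Z(\gamma)=0$, with $\Re\zeta$ rational and very negative. This branch has an asymptote of argument $2\pi/3$. The class $\gamma$ has tilt slope zero, and we are beyond the largest tilt wall for $\ch_{\le2}(\gamma)$. So the tilt-semistable objects with this truncated Chern character are the torsion-free sheaves, and they are all tilt-stable \cite[Lemma 2.7]{BMS}, \cite[Section 3]{Schmidt}.

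By the definition of the double tilt and \cite[Lemma 3.2.1]{BMT}, an object of phase $1$ has a subobject $I[1]$ with zero-dimensional quotient, where $I$ is zero or tilt-semistable of slope zero. For the class $-\gamma$, the object $I$ is therefore a torsion-free sheaf of rank one. Since $I$ is tilt-stable, the proper subobjects of $I[1]$ in $\cP(1)$ are zero-dimensional sheaves. Move $\zeta$ slightly, so that the phase of $-\gamma$ exceeds the phase $1$ of points. Objects with a non-zero zero-dimensional quotient become unstable, and the objects $I[1]$ become stable.

An equivariant torsion-free sheaf of class $\gamma$ has trivial determinant. Indeed $X$ is simply connected, and the complement of the orbifold curves in $\cX$ is open in $X$. Such a sheaf is thus an ideal sheaf. By Step 1, $J_\zeta(\gamma)$ is the Behrend-weighted Euler characteristic of the corresponding Hilbert scheme of $\cX$.

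\emph{Step 3: comparison with $X$.} The Euler number of $X$ is zero, so its ideal sheaf and stable pair invariants agree. By the formula for $\mathsf Z_0$, the series of exceptional classes of $X\to A/G$ equals $1$. The series of zero-dimensional classes of $\cX$ is then $1$ as well \cite[Corollary 2.8]{Cal}.

Fix $\beta$ modulo exceptional curves. The DT/PT and crepant resolution theorems of \cite{BCR} now say that the series of $\cX$ and of $X$ are two Laurent expansions of one rational function. Both expansions are taken with respect to linear forms which are positive on the class of a point. The exceptional curves span negative definite lattices in $R_1$ and $R_2$. By \eqref{squares}, the rational function is a Laurent polynomial in the exceptional variables, with coefficients in $\Q(p)$. Its two expansions therefore coincide.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of the Theorem]
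By Proposition \ref{prop_bounded}(1) and (2), it is enough to show that no point of $\Stab^\circ(X)$ is bounded. Suppose that one is. Then all are. Let $\lambda$ be as in Proposition \ref{prop_uniform}, and let $R,c_0$ be given by Theorem \ref{thm_analysis} for $Y=8\lambda+1$. Choose $k$ so large that $c=2/\sqrt k$ satisfies $c<c_0$ and $Rc<1$, and that $k\ge2(R+1)^2+8$.

Choose regular points $\zeta_+,\zeta_-$ with $1<\Im\zeta_\pm<2$ and $R<\pm\Re\zeta_\pm<R+1$. For either of them $k\ge2|\zeta|^2$, so $(k+|\zeta|^2)/|\zeta^2-k|\le3$. Let $\beta$ have degree $k$, and put $q=e^{2\pi i\tau}$ and $p=-e^{2\pi iz}$. By Proposition \ref{prop_growth} and \eqref{finite}, the sum of $|J_\zeta|e^{-s\en}$ over the classes occurring in $\cJ_{\beta,\zeta}$ is finite for $s>2\lambda$. By \eqref{energy}, and since $24/\pi<8$, the series $\cJ_{\beta,\zeta_\pm}$ converges absolutely when
\[
\Im\tau>8\lambda,\qquad\Im z=-\frac{2\Re\zeta_\pm}{k+|\zeta_\pm|^2}\,\Im\tau .
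\]

Now consider
\[
P_\beta=\sum_{d_1,d_2,n}\PT_{\beta+d_1f_1+d_2f_2,\,n}\,q^{d_1+d_2}p^n .
\]
By Propositions \ref{prop_reexp} and \ref{prop_pt}, there is a denominator $D$ with $DP_\beta=D\cJ_{\beta,\zeta_+}=D\cJ_{\beta,\zeta_-}$. The domain of absolute convergence of a Laurent series is logarithmically convex. So $DP_\beta$ converges on
\[
\Im\tau>8\lambda,\qquad|\Im z|<R/k .
\]
In the coordinates $\tau_\pm=\tau\pm\sqrt k\,z$, this domain contains the set $U$ of Theorem \ref{thm_analysis}. Dividing by $D$ gives a meromorphic function on $U$. Its poles lie on a locally finite union of affine lines, and its expansion along $z=0$ is $q^{-\nu_1-\nu_2}h_\beta(\tau,\tau,z)$. By Lemma \ref{lem_modular}, Theorem \ref{thm_analysis} applies. It shows that no $P_\beta$ has a pole along $\tau_+-\tau_-=c$, that is, along $z=1/k$.

Finally, let $C_0\subset X$ be the product of the two zero sections, and take $\beta=k[C_0]$. The zero sections are $(-1)$-curves on the $R_j$. So $C_0$ has normal bundle $\cO(-1)^{\oplus2}$, and every curve of class $\beta$ is supported on $C_0$. Moreover $\beta+d_1f_1+d_2f_2$ is not effective if some $d_j<0$, because the zero section plus a fibre is nef on $R_j$. By the multiple cover formula \cite{FP}, the coefficient of $q^0$ in $P_\beta$ is the coefficient of $x^k$ in
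\[
\exp\Big(\sum_{r\ge1}\frac{x^r}{r\,(2\sin\pi rz)^2}\Big).
\]
Among the terms with $r\le k$, only the one with $r=k$ is singular at $z=1/k$. So this coefficient has a double pole there, and $P_\beta$ has a pole along $z=1/k$. This contradiction completes the proof.
\end{proof}

\begin{rmk}
For $k=1$ the series $h$ is the inverse of the Igusa cusp form \cite{OP}. The quadratic polar divisor of that function accounts for black hole entropy in $\mathcal N=4$ string theory \cite{DVV}. The conic in Theorem \ref{thm_analysis} plays the same role here. It corresponds to an exponential rate of growth for each fixed $k$, and convergence fails because no single rate serves all $k$.
\end{rmk}

\end{document}
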